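\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\title{Seven barycentric cuts through a three-dimensional convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hyperplane through an interior point $p$ of a convex body is \emph{barycentric} if the section it cuts has barycenter $p$. Pat\'akov\'a, Tancer and Wagner proved that every convex body of dimension at least three has a point with four barycentric hyperplanes, and Jiao and Zhu raised this number to five.

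We determine the optimal bound in dimension three. Every convex body in $\R^3$ has a point with seven barycentric planes, and there is a convex body in which no point has eight. The optimal bound in $\R^n$ therefore equals $2^n-1$ for $n=2,3$. We show that this formula fails for every $n\geq4$. The lower bound needs no smoothness or genericity. It combines a Brunn--Minkowski inequality for moments of inertia with a fixed point argument.
\end{abstract}

\section{Introduction}

\subparagraph*{Counting barycentric cuts.}
Throughout, $K\subseteq\R^n$ is a convex body and $n\geq2$. For $p\in\inte K$, let $b(K,p)$ be the number of hyperplanes $h$ such that $K\cap h$ has barycenter $p$. These are the \emph{barycentric} hyperplanes through $p$. The number of them that can always be found through a suitable point is
\[
b_n:=\min_{K}\ \sup_{p\in\inte K} b(K,p).
\]
Gr\"unbaum~\cite{G61} asked whether $b_n\geq n+1$, and whether the barycenter of $K$ is a suitable point. The much larger count $2^n-1$ is raised in~\cite[A8]{CFG}; see also~\cite[Section~5]{PTW}. Leaving the choice of the point free, we arrive at the following question.

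\begin{question}\label{q:main}
What is the value of $b_n$? Is it $2^n-1$?
\end{question}

\subparagraph*{The depth function and earlier bounds.}
For $p\in\inte K$ and $v\in S^{n-1}$ put
\[
f_p(v):=\vol\{x\in K\colon \ip{x-p}{v}\geq0\}-\tfrac12\vol K .
\]
We call $f_p$ the \emph{depth function} of $p$. It is the function used in~\cite{PTW}, renormalized to be odd. It is of class $C^1$, and for $w\perp v$ we have
\begin{equation}\label{e:der}
Df_p(v)(w)=\int_{K\cap(p+v^\perp)}\ip{x-p}{w}\,dx ;
\end{equation}
see~\cite[Section~3]{PTW} or~\cite[Lemma~2.1]{WXY}. Hence $b(K,p)$ is the number of antipodal pairs of critical points of $f_p$. The formula also shows that $f_p$ depends continuously on $p$ in the $C^1$ topology.

The \emph{point of maximal depth} is the point $p_0$ that maximizes $\min f_p$. Gr\"unbaum~\cite{G63} argued that $f_{p_0}$ has $n+1$ global minima. Pat\'akov\'a, Tancer and Wagner~\cite{PTW} showed that this already fails in $\R^3$. They used the three global minima that do exist to prove $b(K,p_0)\geq3$ for $n=2$ and $b(K,p_0)\geq4$ for $n\geq3$.

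Any improvement has to use a different point, because Jiao and Zhu~\cite{JZ} constructed bodies with $b(K,p_0)=4$ for all $n\geq3$. The barycenter of $K$ does not help: it may lie on a single barycentric hyperplane. This is due to Myroshnychenko, Tatarko and Yaskin~\cite{MTY} for $n\geq5$ and to Wang, Xiong and Yang~\cite{WXY} for $n\geq3$. By moving slightly away from $p_0$, Jiao and Zhu~\cite{JZ} proved $b_n\geq5$ for $n\geq3$. The multiplicity theorems of Karasev~\cite{Kar} and Blagojevi\'c and Karasev~\cite{BK} give more in certain higher dimensions, but not for $n=3$.

\subparagraph*{Seven cuts, and no more.}
Our main result is the following.

\begin{theorem}\label{t:seven}
Every convex body $K\subseteq\R^3$ has an interior point $p$ with $b(K,p)\geq7$. More precisely, either $b(K,p)=\infty$ for some $p$, or there is a nonempty open set of points $p$ such that $b(K,p)\geq7$ and $f_p$ has at least four strict local minima.
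\end{theorem}

In the second case, the four minima that Gr\"unbaum expected in $\R^3$ do exist, although they may be only local and may belong to a point other than $p_0$. The number seven is optimal, by the next theorem. We know of no earlier upper bound that holds at all points of a body at once.

\begin{theorem}\label{t:upper}
For every $n\geq2$ there is a smooth convex body $K\subseteq\R^n$ such that $b(K,p)\leq2^n-1$ for all $p\in\inte K$. If $n\geq4$, then $2^n-1$ can be replaced with $2^n-3$.
\end{theorem}

Together with the planar bound quoted above, this settles the first part of Question~\ref{q:main} in dimension three and the second part in every dimension.

\begin{corollary}
We have $b_2=3$, $b_3=7$, and $b_n<2^n-1$ for all $n\geq4$.
\end{corollary}

The proof of Theorem~\ref{t:seven} uses separation properties of the $2$-sphere. For $n\geq4$ we prove no new lower bound, and we do not determine $b_n$.

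\subparagraph*{Seven cuts via local minima and saddles.}
Let $n=3$. Call an open set $W\subseteq\inte K$ \emph{tame} if $b(K,p)<\infty$ for all $p\in W$. For such $p$, let $r(p)$ be the number of local minima of $f_p$. Since $f_p$ is odd, this is also the number of local maxima. The critical points of $f_p$ are isolated, so its local minima are strict and survive small changes of $p$. Thus $r$ is lower semicontinuous on $W$.

A critical point of a $C^1$ function $f$ on $S^2$ is a \emph{simple saddle} if it is the center of a smooth chart $(x,y)\in(-\eps,\eps)^2$ in which $f$ is strictly convex in $x$ for each $y$, and strictly concave in $y$ for each $x$. Theorem~\ref{t:seven} rests on two propositions. The first says that every more complicated saddle can be traded for a new local minimum.

\begin{proposition}\label{p:trade}
Let $K\subseteq\R^3$ be a convex body, let $W$ be tame, and let $p\in W$. If $f_p$ has a critical point that is neither a local extremum nor a simple saddle, then $r(q)>r(p)$ for some $q\in W$.
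\end{proposition}

The strategy of keeping the minima while splitting a degenerate critical point is that of~\cite{JZ}. To control what the splitting produces, we slide the plane parallel to itself and apply an inequality of Hadwiger~\cite{Had}. This is an analogue of sliding a point along a normal line in the concurrent normals problem; see, e.g.,~\cite{GP}. The second proposition is global.

\begin{proposition}\label{p:four}
Let $K\subseteq\R^3$ be a convex body whose interior is tame. Then $r(p)\geq4$ for some $p\in\inte K$.
\end{proposition}

An index count turns four minima into seven planes.

\begin{lemma}\label{l:count}
If a tame set $W$ contains a point $p$ with $r(p)\geq4$, then it contains a nonempty open set of points $q$ with $r(q)\geq4$ and $b(K,q)\geq7$.
\end{lemma}

\begin{proof}
Two strict local minima are never antipodal, so $b(K,q)\geq r(q)$. We are therefore done if the open set $\{r\geq7\}$ is nonempty. Otherwise $r$ attains its maximum $k\geq4$ on a nonempty open subset of $W$. For $q$ in this subset, Proposition~\ref{p:trade} shows that every critical point of $f_q$ is a local extremum or a simple saddle.

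The gradient of a $C^1$ function of two variables has index $1$ at a local extremum that is an isolated critical point~\cite{Am}. Near a simple saddle of $f$, convexity and concavity give
\[
x\,\partial_xf(x,y)-y\,\partial_yf(x,y)\geq f(x,0)-f(0,y)>0\qquad\text{for }(x,y)\neq(0,0).
\]
So $(\partial_xf,-\partial_yf)$ has index $1$ there, and the gradient has index $-1$. By the Poincar\'e--Hopf theorem, the $2k$ local extrema of $f_q$ are accompanied by $2k-2$ saddles. Hence $b(K,q)=2k-1\geq7$.
\end{proof}

Theorem~\ref{t:seven} follows from Proposition~\ref{p:four} and Lemma~\ref{l:count} with $W=\inte K$. The same tools show what happens when the bound of~\cite{PTW} is attained.

\begin{corollary}
If $K\subseteq\R^3$ and $b(K,p_0)=4$, then every neighborhood of $p_0$ contains a point $q$ with $b(K,q)\geq7$.
\end{corollary}

\begin{proof}
We may assume that the neighborhood is open and tame. By Lemma~\ref{l:count}, it suffices to find in it a point with $r\geq4$. We know that $r(p_0)\geq3$. If $r(p_0)=3$, then the two critical points of $f_{p_0}$ that are not local extrema have total index $-4$. They are not both simple saddles, so Proposition~\ref{p:trade} applies.
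\end{proof}

\subparagraph*{Organization.}
Sections~\ref{s:saddles} and~\ref{s:four} contain the proofs of Propositions~\ref{p:trade} and~\ref{p:four}. Section~\ref{s:upper}, which is independent of them, constructs the bodies of Theorem~\ref{t:upper}.

\section{Saddles of the depth function}\label{s:saddles}

Our goal here is Proposition~\ref{p:trade}. The depth function need not be twice differentiable, so we replace its Hessian with one-sided derivatives of moments of inertia.

\subparagraph*{Preliminaries.}
Write points of $\R^3$ as $(x,z)$ with $x\in\R^2$ and $z\in\R$. Let $I$ be the open interval of heights of interior points of $K$. For $z\in I$, let $S_z:=\{x\colon (x,z)\in K\}$, and let $c_z$ be the barycenter of $S_z$. Both depend continuously on $z$. For a unit vector $\xi\in\R^2$ put
\[
M_\xi(z):=\int_{S_z}\ip{x-c_z}{\xi}^2\,dx .
\]
The concavity in the next lemma goes back to Hadwiger~\cite{Had}. We give a proof because we need the case of equality.

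\begin{lemma}\label{l:hadwiger}
The function $M_\xi^{1/4}$ is concave on $I$. If it is constant on an interval of positive length, then $b(K,(c_z,z))=\infty$ for some $z$ in that interval.
\end{lemma}

\begin{proof}
Let $J_z:=\{\ip{x}{\xi}\colon x\in\inte S_z\}$. For $s\in J_z$ consider the two convex bodies
\[
L_\pm(z,s):=\{(x,y_1,y_2)\in S_z\times\R^2\colon 0\leq y_1,y_2\leq\pm(\ip{x}{\xi}-s)\}\subseteq\R^4 .
\]
Put $m_\pm:=(\vol L_\pm)^{1/4}$ and $m:=(m_+,m_-)$. In the $\ell_4$ norm,
\[
\|m(z,s)\|_4^4=\int_{S_z}(\ip{x}{\xi}-s)^2\,dx\geq M_\xi(z),
\]
with equality for $s=\ip{c_z}{\xi}$. As $s$ runs through $J_z$, the ratio $m_+/m_-$ decreases continuously and strictly from $\infty$ to $0$.

It suffices to prove midpoint concavity near each point of $I$. Let $z_0<z_1$ be close to that point, and put $z:=(z_0+z_1)/2$ and $s:=\ip{c_z}{\xi}$. By continuity, $s\in J_{z_0}\cap J_{z_1}$. For $t>0$, let $s_i\in J_{z_i}$ be the value at which $m_+(z_i,s_i)/m_-(z_i,s_i)=t$. As $t$ varies, $(s_0+s_1)/2$ sweeps out $(J_{z_0}+J_{z_1})/2$, so we can choose $t$ with $(s_0+s_1)/2=s$.

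Convexity of $K$ gives $L_\pm(z,s)\supseteq\frac12L_\pm(z_0,s_0)+\frac12L_\pm(z_1,s_1)$. By the Brunn--Minkowski inequality~\cite[Section~7.1]{Sch},
\[
m(z,s)\geq\tfrac12m(z_0,s_0)+\tfrac12m(z_1,s_1)
\]
in both coordinates. The two vectors on the right are proportional. Therefore
\[
M_\xi(z)^{1/4}=\|m(z,s)\|_4\geq\tfrac12\|m(z_0,s_0)\|_4+\tfrac12\|m(z_1,s_1)\|_4
\geq\tfrac12M_\xi(z_0)^{1/4}+\tfrac12M_\xi(z_1)^{1/4}.
\]

Now suppose that $M_\xi$ is constant on $[z_0,z_1]$. Then equality holds throughout, and $m(z_0,s_0)=m(z,s)=m(z_1,s_1)$. By the equality case of the Brunn--Minkowski inequality, the three bodies $L_+$ are translates of one another, and so are the three bodies $L_-$. Projecting them to the $x$-plane shows that $S_{z_0}$, $S_z$ and $S_{z_1}$ have the same area. The square root of the area of a section is concave in the height, so it is constant on $[z_0,z_1]$. By the planar equality case, the part of $K$ between these heights is a (possibly oblique) cylinder.

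A nearly horizontal plane through $(c_z,z)$ meets $K$ only in this cylinder. The section is the image of $S_z\times\{z\}$ under projection along the cylinder, an affine bijection that fixes $(c_z,z)$. So all these planes are barycentric.
\end{proof}

In particular, $M_\xi$ has one-sided derivatives $M'_\xi(z\pm)$. They control the depth function near the vertical direction $e_3$.

\begin{lemma}\label{l:second}
Let $z\in I$ and $p=(c_z,z)$.
\begin{enumerate}
\item[(i)] If $M'_\xi(z-)<0$ for every $\xi$, then $e_3$ is a local minimum of $f_p$.
\item[(ii)] If $M'_\xi(z-)<0<M'_\eta(z+)$ for some $\xi$ and $\eta$, then $e_3$ is a simple saddle of $f_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate $K$ so that $p=0$. For $e\in S^1$ and for $z,\sigma$ near $0$ define
\[
R_e(z):=\max\{t\colon (te,z)\in K\},\qquad \varrho_e(\sigma):=\max\{t\colon (te,t\sigma)\in K\},\qquad \varphi_e:=\tfrac13\varrho_e^3 .
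\]
The function $R_e$ is concave. The function $1/\varrho_e$ is convex, being the restriction of the gauge of $K$ to a line. On a fixed neighborhood of $0$, all these functions lie between two positive constants. On a smaller one, $R_e$ and $\varphi_e$ are therefore Lipschitz, uniformly in $e$, and have one-sided derivatives. The identity $\varrho_e(\sigma)=R_e(\sigma\varrho_e(\sigma))$ gives $\varphi_e'(0\pm)=R_e(0)^3R_e'(0\pm)$.

In polar coordinates,
\[
M_\xi(z)=\frac14\int_{S^1}\ip{e}{\xi}^2R_e(z)^4\,de-\area(S_z)\ip{c_z}{\xi}^2 .
\]
Since $c_0=0$, the Lipschitz bound gives $c_z=O(|z|)$, so the last term is $O(z^2)$. By dominated convergence,
\begin{equation}\label{e:Mprime}
M'_\xi(0\pm)=\int_{S^1}\ip{e}{\xi}^2\varphi'_e(0\pm)\,de .
\end{equation}
In particular, both derivatives are continuous in $\xi$.

Near $e_3$ we use the chart $a\mapsto(-a,1)/\|(-a,1)\|$, $a\in\R^2$. In this chart $f_p$ becomes
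\[
g(a)=\vol\{(x,z)\in K\colon z\geq\ip{a}{x}\}-\tfrac12\vol K ,
\]
and formula~\eqref{e:der} reads
\[
-\partial_\xi g(a)=\int_{\{x\colon (x,\ip{a}{x})\in K\}}\ip{x}{\xi}\,dx=\int_{S^1}\ip{e}{\xi}\,\varphi_e(\ip{a}{e})\,de .
\]
Let $\alpha_e(\eps)$ and $\beta_e(\eps)$ be the infimum and the supremum of the difference quotients of $\varphi_e$ on $[-\eps,\eps]$. If $a$ and $a+\tau\xi$ are distinct points of norm at most $\eps$, then
\begin{equation}\label{e:sandwich}
\int_{S^1}\ip{e}{\xi}^2\alpha_e(\eps)\,de\ \leq\ -\frac{\partial_\xi g(a+\tau\xi)-\partial_\xi g(a)}{\tau}\ \leq\ \int_{S^1}\ip{e}{\xi}^2\beta_e(\eps)\,de .
\end{equation}
We have $\varphi_e'=-\varrho_e^4\,(1/\varrho_e)'$ almost everywhere, and $(1/\varrho_e)'$ is nondecreasing. Hence $\alpha_e(\eps)\to\varphi'_e(0+)$ and $\beta_e(\eps)\to\varphi_e'(0-)$ as $\eps\to0$. By~\eqref{e:Mprime} and dominated convergence, the left side of~\eqref{e:sandwich} tends to $M'_\xi(0+)$ and the right side tends to $M'_\xi(0-)$, uniformly in $\xi$.

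In case (i), $g$ is therefore strictly convex near its critical point $0$. In case (ii), there is a neighborhood of $0$ in which $g$ is strictly convex on all segments parallel to $\xi$ and strictly concave on all segments parallel to $\eta$. This forces $\xi$ and $\eta$ to be linearly independent, and they provide the required coordinates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:trade}]
Choose coordinates so that $p=0$ and the given critical point is $e_3$. Then $c_0=0$. By Lemma~\ref{l:second}(ii), either $M'_\xi(0+)\leq0$ for all $\xi$, or $M'_\xi(0-)\geq0$ for all $\xi$. Reversing the $z$-axis exchanges the two cases, and neither of $\pm e_3$ is a local extremum of $f_p$. So we may assume the first case.

Take $z>0$ so small that $(c_t,t)\in W$ for all $t\in[0,z]$, and put $q:=(c_z,z)$. For each $\xi$, the concave function $M_\xi^{1/4}$ has a nonpositive right derivative at $0$. As $W$ is tame, Lemma~\ref{l:hadwiger} shows that it is not constant on $[0,z]$. Hence $M'_\xi(z-)<0$. By Lemma~\ref{l:second}(i), $e_3$ is a local minimum of $f_q$.

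Surround the $r(p)$ strict local minima of $f_p$ by small disjoint discs that avoid $e_3$. If $z$ is small enough, then each disc contains a local minimum of $f_q$. Thus $r(q)\geq r(p)+1$.
\end{proof}

\section{A fourth local minimum}\label{s:four}

We turn to Proposition~\ref{p:four}. If no depth function has four local minima, we will single out one component of each set $\{f_p>0\}$, in a way that is stable under small changes of $p$. A fixed point theorem will show that no such choice exists.

\subparagraph*{Central regions.}
Let $f\colon S^2\to\R$ be an odd $C^1$ function with finitely many critical points. A \emph{region} of $f$ is a connected component of $\{f>0\}$. A zero of $f$ is \emph{regular} if it is not a critical point. By the implicit function theorem, a regular zero lies in the closure of exactly one region, and it can be reached by a path from inside that region. We call a region $C$ \emph{central} if there is a regular zero $v$ such that both $v$ and $-v$ lie in $\overline C$. Such a $v$ is a \emph{witness} for $C$.

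\begin{lemma}\label{l:central}
Suppose that $f$ has at most two regions, or that it has three regions and each of its zeros is regular or a simple saddle. Then $f$ has exactly one central region.
\end{lemma}

\begin{proof}
If $v$ is a witness for $C$, then $C\cup\{v,-v\}$ contains a path from $v$ to $-v$. This path projects to a noncontractible loop in $\R P^2$. Distinct central regions would give disjoint loops, but any two noncontractible loops in $\R P^2$ meet. So there is at most one central region. Assume for contradiction that there is none.

Suppose first that the regions are $C_1$ and $C_2$, where $C_2$ may be empty. Let $Y$ be the sphere with the finitely many critical zeros removed, and let $C_i^*$ be the closure of $C_i$ in $Y$. The four sets $\pm C_i^*$ cover $Y$. We have $C_1^*\cap C_2^*=\emptyset$, and $C_i^*\cap-C_i^*=\emptyset$ because $C_i$ is not central. So $C_1^*\cup-C_2^*$ and its antipodal image split $Y$ into two disjoint nonempty closed sets. This is impossible, as $Y$ is connected.

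Now suppose that there are three regions $C_1,C_2,C_3$. Consider a zero $v$ that is a simple saddle, and take its chart so small that it contains no other critical point. Then $f(x,0)>0>f(0,y)$ for $x,y\neq0$. By concavity in $y$, each point of the chart with $f>0$ is joined to the $x$-axis by a vertical segment on which $f>0$. So in the chart $\{f>0\}$ has exactly two components, one in $\{x>0\}$ and one in $\{x<0\}$. Likewise $\{f<0\}$ has one component in $\{y>0\}$ and one in $\{y<0\}$. Each open quadrant contains a regular zero, which lies in the closures of both components that meet this quadrant.

It follows that $v$ lies in the closure of at most two regions. It also follows that if $v\in\overline{C_i}\cap-\overline{C_i}$, then one of the four quadrants contains a witness for $C_i$, which we have excluded. Taking the regular zeros into account as well, we obtain
\[
\overline{C_i}\cap-\overline{C_i}=\emptyset,\qquad \overline{C_1}\cap\overline{C_2}\cap\overline{C_3}=\emptyset,\qquad \bigcup_{i=1}^3\bigl(\overline{C_i}\cup-\overline{C_i}\bigr)=S^2 .
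\]
By compactness, small open neighborhoods $U_i$ of the sets $\overline{C_i}$ have the same three properties. The odd function
\[
G_i(v):=\dist(v,S^2\setminus U_i)-\dist(-v,S^2\setminus U_i)
\]
is positive exactly on $U_i$ and negative exactly on $-U_i$. By the Borsuk--Ulam theorem, there is $v$ with $G_1(v)=G_2(v)=G_3(v)$. The common value is nonzero because the sets $\pm U_i$ cover $S^2$. So $v$ or $-v$ lies in $U_1\cap U_2\cap U_3$, a contradiction.
\end{proof}

The hypothesis on the zeros is needed. The function $\operatorname{Re}(v_1+iv_2)^3$ has three regions, which meet at the poles, and none of them is central. Proposition~\ref{p:trade} serves to exclude this picture.

\subparagraph*{The fixed point argument.}
We use the following case of a theorem of Eilenberg and Montgomery. A nonempty compact set is \emph{acyclic} if it has the rational \v Cech homology of a point.

\begin{theorem}[\cite{EM}]\label{t:EM}
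Let $D$ be a convex body, $N$ a compact metric space, and $\pi\colon N\to D$ a continuous map. Let $T$ assign an acyclic set $T(p)\subseteq N$ to each $p\in D$, and suppose that the graph of $T$ is closed. Then $p\in\pi(T(p))$ for some $p\in D$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{p:four}]
Assume that $r(p)\leq3$ for all $p\in\inte K$. Every region of $f_p$ contains a local maximum, so $f_p$ has at most three regions. If it has three, then $r(p)=3$ and all local maxima have positive values. As $f_p$ is odd, no zero is then a local extremum. By Proposition~\ref{p:trade}, each zero is regular or a simple saddle. In all cases, Lemma~\ref{l:central} shows that $f_p$ has a unique central region $C_p$.

\begin{claim}\label{c:open}
The set $\{(p,w)\colon w\in C_p\}$ is open in $\inte K\times S^2$.
\end{claim}

\begin{proof}
Let $w\in C_p$, and let $v$ be a witness for $C_p$. Take a short smooth arc $\gamma\colon[-1,1]\to S^2$ with $\gamma(0)=v$ and $(f_p\circ\gamma)'>0$. Then $\gamma(1)$ and $-\gamma(-1)$ lie in $C_p$. Choose a compact connected set $L\subseteq C_p$ that contains these two points and a neighborhood of $w$.

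For $q$ close to $p$ we have $f_q>0$ on $L$ and $(f_q\circ\gamma)'>0$. So $f_q$ has exactly one zero $v'$ on the arc, and this zero is regular. Both $v'$ and $-v'$ lie in the closure of the region of $f_q$ that contains $L$. This region is therefore $C_q$.
\end{proof}

Let $E_p$ be the connected component of $S^2\setminus C_p$ that contains $-C_p$.

\begin{claim}
Each $E_p$ is acyclic, and $p\mapsto E_p$ has a closed graph.
\end{claim}

\begin{proof}
The set $E_p$ is compact and connected. Every component of $S^2\setminus C_p$ meets $\overline{C_p}$, since otherwise it would be open and closed in $S^2$. The set $S^2\setminus E_p$ is the union of $C_p$ and some of these components, so it is nonempty and connected. By Alexander duality, $E_p$ is acyclic.

Let $p_j\to p$ and $w_j\to w$, where $w_j\in E_{p_j}$. After passing to a subsequence, the sets $E_{p_j}$ converge in the Hausdorff metric to a compact connected set $E$ containing $w$. By Claim~\ref{c:open}, $E$ is disjoint from $C_p$ and contains $-C_p$. Hence $E\subseteq E_p$, and $w\in E_p$.
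\end{proof}

For $v\in S^2$, consider the plane with normal $v$ that halves the volume of $K$, and let $m(v)$ be the barycenter of its section. The map $m\colon S^2\to\inte K$ is continuous. So there is a convex body $D\subseteq\inte K$ with $m(S^2)\subseteq\inte D$.

Apply Theorem~\ref{t:EM} with $N=D\times S^2$ and $T(p)=\{p\}\times E_p$, where $\pi(p,w)$ is the point of $D$ nearest to $p-w$. We get $p\in D$ and $w\in E_p$ such that $\ip{x-p}{w}\geq0$ for all $x\in D$. In particular,
\begin{equation}\label{e:side}
\ip{m(v)-p}{w}>0\qquad\text{for all }v\in S^2 .
\end{equation}
For $v=w$ this gives $f_p(w)>0$, and hence $f_p(-w)<0$.

Let $v$ be a zero of $f_p$. Then $v\neq\pm w$, and the section $K\cap(p+v^\perp)$ has barycenter $m(v)$. By~\eqref{e:der} and~\eqref{e:side},
\[
Df_p(v)\bigl(w-\ip{w}{v}v\bigr)=\area\bigl(K\cap(p+v^\perp)\bigr)\,\ip{m(v)-p}{w}>0 .
\]
So along each meridian from $-w$ to $w$, the function $f_p$ has a positive derivative at each of its zeros. It therefore has only one zero there. Consequently $\{f_p>0\}$ is connected and equals $C_p$. This gives $w\in C_p$, which contradicts $w\in E_p$.
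\end{proof}

\section{Convex bodies with few barycentric cuts}\label{s:upper}

It remains to prove Theorem~\ref{t:upper}. We perturb the ball by means of the hemispherical transform, as in~\cite{WXY} and~\cite{JZ}. Those papers control the depth function of one point. To control all points at once, we count critical points with multiplicities.

\subparagraph*{From functions to bodies.}
The \emph{multiplicity} of a critical point of a smooth function is the dimension of the algebra of germs at that point modulo the ideal generated by the partial derivatives. In a smooth family of functions, a critical point of finite multiplicity $\mu$ splits into at most $\mu$ critical points for nearby parameters. This is the bound on the number of preimages under a finite map germ~\cite[Chapter~VII, \S2]{GG}, applied to the map whose components are the partial derivatives and the parameters.

\begin{lemma}\label{l:transfer}
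Let $P$ be an odd smooth function on $S^{n-1}$ and let $k\geq1$. Suppose that for every $q\in\R^n$ the function $v\mapsto P(v)-\ip{q}{v}$ has at most $2k$ critical points on $S^{n-1}$, counted with multiplicities. Then there is a smooth convex body $K\subseteq\R^n$ with $b(K,p)\leq k$ for all $p\in\inte K$.
\end{lemma}

\begin{proof}
The hemispherical transform is a bijection on odd smooth functions~\cite{Rub}. So there is an odd smooth $\phi$ with $P(v)=\int_{\{u\in S^{n-1}\colon\ip{u}{v}\geq0\}}\phi(u)\,du$. For small $|\eps|$, the radial function $(1+n\eps\phi)^{1/n}$ defines a smooth convex body $K_\eps$ of positive curvature. We show that $K_\eps$ works for small $\eps>0$.

\emph{Points near the origin.} Let $F(\eps,p,\cdot)$ be the depth function of $p$ in $K_\eps$. It is smooth in all variables for small $(\eps,p)$. We have
\[
F(\eps,0,v)=\eps P(v),\qquad F(0,p,v)=-\kappa\ip{p}{v}+O(\|p\|^3),
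\]
where $\kappa$ is the volume of the unit ball $B\subseteq\R^{n-1}$. For unit vectors $(s,q)\in\R\times\R^n$, the family $\tau^{-1}F(\tau s,\tau q,v)$ therefore extends smoothly to $\tau=0$, where it equals $sP(v)-\kappa\ip{q}{v}$. This function has at most $2k$ critical points counted with multiplicities. For $s\neq0$ this is the hypothesis, and for $s=0$ there are two nondegenerate ones.

The unit sphere of parameters $(s,q)$ is compact. So there is $\delta\in(0,1)$ such that $F(\eps,p,\cdot)$ has at most $2k$ critical points whenever $0<\eps<\delta$ and $\|p\|<\delta$. For these values, $b(K_\eps,p)\leq k$.

\emph{The remaining points.} For $0\leq\sigma\leq3/2$, move the supporting hyperplane of $K_\eps$ with outer normal $v$ inwards by the distance $\sigma$. Let $c_\eps(v,\sigma)$ be the barycenter of the resulting section; for $\sigma=0$ it is the point of contact.

We claim that $c_\eps(v,\sigma)$ is smooth in $(\eps,v,\sigma)$. Only $\sigma=0$ needs an argument. Near the point of contact, $\partial K_\eps$ is the graph of a function $\gamma$ over the tangent hyperplane, with a nondegenerate minimum $\gamma(0)=0$. The Morse lemma with parameters gives local diffeomorphisms $\psi$ with $\gamma(\psi(y))=\|y\|^2$, which locally depend smoothly on $(\eps,v)$. The tangential part of $c_\eps(v,t^2)$ is
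\[
\int_B\psi(ty)\,|\det D\psi(ty)|\,dy\ \Big/\int_B|\det D\psi(ty)|\,dy .
\]
This expression is smooth, and it is even in $t$. By Whitney's theorem~\cite{Whi}, it is a smooth function of $t^2$ and the parameters. This proves the claim.

The map $c_0(v,\sigma)=(1-\sigma)v$ embeds the compact manifold $A:=S^{n-1}\times[0,1-\delta/2]$. Hence $c_\eps$ is injective on $A$ for small $\eps$. Every hyperplane that meets $\inte K_\eps$ is described by a pair $(v,\sigma)$ with $\sigma\leq1+O(\eps)$. If this pair is not in $A$, then $\|c_\eps(v,\sigma)\|<\delta$ for small $\eps$. Thus $b(K_\eps,p)\leq1$ whenever $\|p\|\geq\delta$.
\end{proof}

\subparagraph*{Cubic forms.}
Let $P$ be a real cubic form in $n$ variables. For $u\in\C^n$ write $u\cdot u:=\sum u_j^2$. Given $q\in\R^n$, consider the $n$ homogeneous quadratic equations
\begin{equation}\label{e:system}
\nabla P(u)-(u\cdot u)\,q=\lambda u,\qquad [u:\lambda]\in\C P^n .
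\end{equation}
They always have the \emph{trivial} solution $[0:1]$. It is isolated and simple, since in the chart $\lambda=1$ the Jacobian there is minus the identity.

On the hypersurface $u\cdot u=1$, the system consists of the Lagrange equations for $P-\ip{q}{\cdot}$. So its nontrivial real solutions correspond to the antipodal pairs of critical points of this function on $S^{n-1}$. The hypersurface maps locally isomorphically to $\C P^n$, and the normal component of~\eqref{e:system} only determines $\lambda$. Hence the intersection multiplicity of such a solution equals the multiplicity of either critical point.

Call $P$ \emph{good} if there is no $u\in\C^n\setminus\{0\}$ with $u\cdot u=0$ and $\nabla P(u)\in\C u$. The form $\sum u_j^3$ is good, because $3u_j^2=\lambda u_j$ forces all nonzero coordinates of $u$ to be equal. The complex forms that are not good make up a Zariski closed set, as projections along projective varieties are closed. So good forms are dense among real cubic forms.

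\begin{lemma}\label{l:bezout}
If $P$ is good and $q\in\R^n$, then $P-\ip{q}{\cdot}$ has at most $2(2^n-1)$ critical points on $S^{n-1}$, counted with multiplicities. If~\eqref{e:system} also has a nonreal solution, then there are at most $2(2^n-3)$.
\end{lemma}

\begin{proof}
A projective curve of solutions would meet the hypersurface $u\cdot u=0$. It cannot do so at the trivial solution, which is isolated, and it cannot do so elsewhere because $P$ is good. So the solution set is finite, and by B\'ezout's theorem its multiplicities sum to $2^n$. We discard the trivial solution and, in the second case, a conjugate pair of nonreal solutions.
\end{proof}

For $n\geq4$ we can arrange a nonreal solution for every $q$. Write $u=(x,y,w)$ with $w=(w_1,\dots,w_{n-2})$, and put
\[
P_0(u):=x\,(w\cdot w)+2w_1^3+w_1w_2^2 .
\]

\begin{lemma}\label{l:nonreal}
For $P=P_0$ and every $q\in\R^n$, the system~\eqref{e:system} has an isolated nonreal solution.
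\end{lemma}

\begin{proof}
First let $q=0$. With $\mu:=\lambda-2x$, the equations are
\[
w\cdot w=\lambda x,\quad \lambda y=0,\quad 6w_1^2+w_2^2=\mu w_1,\quad 2w_1w_2=\mu w_2,\quad \mu w_j=0\ \ (j\geq3).
\]
We solve them in the open set $w_1w_2\neq0$, normalizing $w_1=1$. We find in turn that $\mu=2$, $w_2=\pm2i$, $w_j=0$ for $j\geq3$, $(2+2x)x=-3$, and $y=0$. So this open set contains exactly four solutions, and none of them is real.

Now let $q=(q_x,q_y,q_w)\neq0$. The nonreal point $\zeta$ with $(x,y,w,\lambda)=(1,i,0,0)$ is a solution. Suppose that it is the limit of a sequence of other solutions. Normalize them by $x=1$, and put $t:=u\cdot u$, so that $t\to0$. The equations read
\[
w\cdot w-tq_x=\lambda,\qquad -tq_y=\lambda y,\qquad (2-\lambda)w+O(\|w\|^2)=tq_w .
\]
Close to $\zeta$, the last two give $\lambda=-tq_y/y$ and $w=tq_w/2+O(|t|^2)$. If $t=0$, then $\lambda=0$, $w=0$ and $y=i$, which is $\zeta$ itself. So $t\neq0$.

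Dividing the first equation by $t$ and passing to the limit gives $q_x=q_y/i$. As $q$ is real, $q_x=q_y=0$. Then $\lambda=0$ and $w\cdot w=0$. Dividing this by $t^2$ and passing to the limit gives $q_w\cdot q_w=0$. Thus $q=0$, a contradiction. Hence $\zeta$ is isolated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
The bound $2^n-1$ follows from Lemmas~\ref{l:transfer} and~\ref{l:bezout} with $P=\sum u_j^3$.

Let $n\geq4$. There is $R$ such that, for all cubic forms $P$ near $P_0$ and all $q$ with $\|q\|\geq R$, the function $P-\ip{q}{\cdot}$ has just two critical points on $S^{n-1}$, both nondegenerate. Indeed, after division by $\|q\|$ it is $C^2$-close to a height function.

An isolated solution of $n$ holomorphic equations in $n$ unknowns survives small perturbations of the equations. By Lemma~\ref{l:nonreal} and compactness of the ball $\|q\|\leq R$, the system~\eqref{e:system} has a nonreal solution for all $q$ in this ball and all $P$ sufficiently close to $P_0$. Choose such a $P$ that is real and good. By Lemma~\ref{l:bezout}, it satisfies the hypothesis of Lemma~\ref{l:transfer} with $k=2^n-3$.
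\end{proof}

\end{document}
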